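# Sharp Thresholds for Dense Error Correction via $\ell^1$-Minimization

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines how many entries of $y=Ax+e\in\mathbb R^m$ must escape corruption for $\ell^1$-minimization to recover every $k$-sparse signal $x\in\mathbb R^n$. For dictionaries whose columns cluster around a common mean, Wright and Ma proved that any fixed fraction $\rho<1$ of randomly signed errors can be corrected. We let $\rho$ tend to one and locate the breakdown point. For a tight cluster, all non-negative $k$-sparse signals are recovered once the number of clean entries exceeds
$$2\sqrt{\pi mk\log(n/k)}$$
by any fixed factor, and some are lost when it falls short by any fixed factor. A single prescribed support needs half as many. We give the threshold as an explicit function of the spread of the cluster and extend it to signed signals. When $k\to\infty$, it is the same for all sub-Gaussian distributions. For fixed $\rho$ and Gaussian columns, we also find the exact admissible spread and prove a phase transition that Wright and Ma observed numerically.

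## I. Introduction

Linear programming can remove gross errors from real-valued measurements [4]. When the signs of the errors are random, it can do so even if most measurements are wrong. Many sufficient conditions of this kind are now known, and exact transitions have been found for one signal at a time. This paper finds the exact transition when a single dictionary must serve all sparse signals and almost every measurement is corrupted.

### A. A Motivating Example

In the face recognition method of [3], the columns of $A\in\mathbb R^{m\times n}$ are training images with $m$ pixels. A query is modeled as $y=Ax_0+e_0$, where $x_0$ selects a few images of one person and $e_0$ records the damaged pixels. Both are estimated by solving
$$\min\ \|x\|_1+\|e\|_1\quad\text{subject to}\quad y=Ax+e. \tag{1}$$

Wright and Ma [1] modeled the highly correlated training images as a Gaussian "bouquet," placed next to the "cross" of signed coordinate vectors. For $n/m\to\delta$, a fixed error fraction $\rho<1$ and a sufficiently tight bouquet, they showed that (1) recovers all non-negative signals with $O(m^{1-\eta_0})$ nonzero entries. Their journal version [2] admits signed signals whose support is a small fraction of $m$.

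These results leave three questions. How fast may $\rho$ approach one? How tight must the bouquet be? What does it cost to recover every signal rather than one?

### B. The Main Model and Result

We study the cross-and-bouquet model
$$A=\mu\mathbf 1^*+\frac{\nu}{\sqrt m}\,\Xi,\qquad \|\mu\|_2=1,\qquad \|\mu\|_\infty\le C_\mu m^{-1/2}. \tag{2}$$
The entries of $\Xi$ are iid copies of a variable $\xi$ with mean zero, variance one and $\mathbb E e^{\xi^2/K^2}\le2$. The constants $K$ and $C_\mu$ are fixed. Gaussian $\xi$ gives the model of [1].

Let $\gamma\sim\mathcal N(0,1)$ and $T(x)=\mathbb E(\gamma-x)_+^2$. Under the growth conditions of Section II-A, we prove that

> *the number of clean observations that (1) needs to recover all non-negative $k$-sparse signals is $(1+o(1))\sqrt{\pi m\,[\,4k\log(n/k)+nT(1/\nu)\,]}$.*

The first term in the bracket is the cost of the signal. The second is the cost of the spread of the bouquet.

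### C. Relations to Previous Results

*a) The cross-and-bouquet theorems:* The conditions of [1], [2] are sufficient only, and they keep $\rho$ fixed. Theorem 1 below is necessary and sufficient to leading order, and it allows $1-\rho$ to be as small as order $\sqrt{(\log m)/m}$. For fixed $\rho$, Corollary 1 gives uniform recovery at linear sparsity over the largest possible open range of $\nu$.

Corollary 1 also corrects a quantifier. Theorem 1 of [1] is stated with a bound on $\nu$ that depends only on $\delta$, although its proof chooses $\nu$ after $\rho$. We show that the dependence on $\rho$ is unavoidable.

*b) Error correction:* Li [5] proves uniform recovery under a small constant fraction of arbitrary errors. For dense errors, Nguyen and Tran [6] recover a fixed signal from subsampled orthogonal measurements. D'Orsi et al. [7] reach the scaling $m\gtrsim k\log n/(1-\rho)^2$ with a penalized Huber estimator, and Gao and Lafferty [8] treat unpenalized $\ell^1$ regression. These guarantees have unspecified constants. Diakonikolas et al. [9] give evidence that efficient algorithms cannot avoid the factor $(1-\rho)^{-2}$.

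*c) Phase transitions for one signal:* The closest precise results are those of Foygel and Mackey [10] and of Sun, Cui and Liu [12]; see also [11]. They concern a fixed signal and a centered Gaussian matrix. In particular, the factor $\frac2\pi(1-\rho)^2$ appears in a sufficient condition of [10].

Our Theorem 2 adapts the Gaussian comparison method [13]–[15] used in those papers to a nonzero mean. The fact that a nonzero mean favors signals of one sign has been studied in the error-free problem [19].

*d) Uniform recovery and polytope geometry:* Without errors, Gaussian width calculations show that about $8k\log(n/k)$ measurements suffice for uniform recovery [14], [17, Ch. 9]. That constant is not sharp, since face counting gives $2e$ in place of $8$ [16]. We show that under dense errors the width constant is attained.

To our knowledge, Theorem 1 is the first sharp threshold for uniform recovery from dense errors. Its independence of the law of $\xi$ does not follow from the universality laws of [18], whose error terms are too large to resolve sublinear sparsity.

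The proof borrows three devices: the separation of clean and corrupted rows, as in [8]; inexact dual certificates, as in [20]; and a contraction argument for $\ell^1$ embeddings, as in [21].

### D. Implications on Applications

*a) Dictionary design:* For non-negative signals, every spread $\nu\le(2\log(n/k))^{-1/2}$ is asymptotically optimal. For signed signals, $\nu=(2\log(n/k))^{-1/2}$ achieves the same uniform threshold, but a much tighter bouquet does worse.

*b) Communication:* With $n\asymp m$ and $k\sim m^{1-\eta_0}$, $0<\eta_0<1$, a tight bouquet allows every non-negative $k$-sparse message to be decoded from about $2\sqrt{\pi\eta_0\log m}\;m^{1-\eta_0/2}$ intact symbols. The receiver need not know which symbols these are.

## II. Roadmap of the Proof

Section II-A states the results. Section II-B reduces recovery to an inequality in which the corrupted rows act through a single random vector. Section II-C constructs a separator and a descent direction from that vector, and Section II-D combines them to prove Theorem 1. The Appendix contains two probabilistic estimates and the proofs for fixed $\rho$.

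### A. Problem Statement

Let $s$ be the number of clean observations. The error support $J$ is uniform among subsets of $[m]$ of size $m-s$, and the signs $\sigma\in\{\pm1\}^J$ are uniform. Both are independent of $\Xi$. Put $S=J^c$.

A subscript on a matrix selects rows, and $^*$ denotes the transpose. "Whp" means with probability tending to one. Constants $C,c_0,c_1$ do not depend on $m$.

A pattern $z\in\{0,\pm1\}^n$ is *recoverable* if $(x_0,e_0)$ is the unique solution of (1) whenever $\operatorname{sgn}x_0=z$ and $e_0$ has support $J$ and signs $\sigma$. A class of patterns is recoverable if all its members are. With $L=\sqrt{2\log(n/k)}$, we attach a number $\kappa$ to each of three classes.

| Class | Patterns | $\kappa$ |
|---|---|---|
| $\mathcal Z_1$ | one prescribed $z\in\{0,1\}^n$ with $k$ ones | $L$ |
| $\mathcal Z_+$ | all $z\in\{0,1\}^n$ with $\lVert z\rVert_0\le k$ | $2L$ |
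| $\mathcal Z_\pm$ | all $z\in\{0,\pm1\}^n$ with $\lVert z\rVert_0\le k$ | $L+1/\nu$ |

Define
$$V=nT(1/\nu),\qquad w=\sqrt{k\kappa^2+2V},\qquad s_*=w\sqrt{\pi m/2}. \tag{3}$$

*Assumption 1 (Dense Growth):* The parameters $n,k,\nu$ may depend on $m$. As $m\to\infty$,
$$1\le k=o(n),\qquad 0<\nu\le1,\qquad s_*\log^2(2+n/m)=o(m).$$
In addition, either $k\to\infty$, or $\xi$ is Gaussian and the class is $\mathcal Z_1$ or $\mathcal Z_+$.

When $n=O(m)$, the third condition says only that the critical error fraction tends to one. Much larger $n$ is also allowed.

**Theorem 1 (Sharp Threshold for Dense Errors).** *Let $\mathcal Z$ be one of the three classes, let $A$ follow (2), and suppose Assumption 1 holds. For every fixed $\varepsilon\in(0,1)$,*
$$\lim_{m\to\infty}P[\,\mathcal Z\text{ is recoverable}\,]=\begin{cases}1,& s\ge(1+\varepsilon)s_*,\\ 0,& s\le(1-\varepsilon)s_*.\end{cases}$$

Since $T(x)\le\frac12e^{-x^2/2}$ for $x\ge0$, we have $2V\le k$ when $\nu\le1/L$. In that range $s_*\sim2\sqrt{\pi mk\log(n/k)}$ for $\mathcal Z_+$, and the threshold for $\mathcal Z_1$ is half as large.

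We next consider a fixed error fraction $\rho$, and write $\bar\rho=1-\rho$. For $\theta\in[0,\infty)$ let $\psi_\theta(x)$ be $\theta x$ clipped to $[-1,1]$, and let $\psi_\infty=\operatorname{sgn}$. For $\alpha_\pm\ge0$ with $\alpha_++\alpha_-\le\delta$, set
$$G(\theta)=\bar\rho\,\mathbb E[\gamma\psi_\theta(\gamma)],\qquad R(\theta)=\big(\rho+\bar\rho\,\mathbb E\psi_\theta(\gamma)^2\big)^{1/2},$$
$$\begin{aligned}W(R,c)={}&\alpha_+\big[R^2+(\nu^{-1}-c)^2\big]+\alpha_-\big[R^2+(\nu^{-1}+c)^2\big]\\&+(\delta-\alpha_+-\alpha_-)\,\mathbb E\big(|R\gamma-c|-\nu^{-1}\big)_+^2,\end{aligned}$$
$$\Delta=\max_{\theta\in[0,\infty]}\Big[G(\theta)-\min_{c\in\mathbb R}\sqrt{W(R(\theta),c)}\Big]. \tag{4}$$
Let $\Delta_0$ be the value of $\Delta$ at $\alpha_+=\alpha_-=0$.

**Theorem 2 (Proportional Growth).** *Let $\xi$ be Gaussian. Fix $\delta,\nu>0$ and $\rho\in(0,1)$, and let $n/m\to\delta$ and $s/m\to\bar\rho$.*

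*(a) A prescribed pattern with $(\alpha_\pm+o(1))m$ entries equal to $\pm1$ is recoverable whp if $\Delta>0$, and unrecoverable whp if $\Delta<0$.*

*(b) If $\Delta_0>0$, then for some $\alpha>0$ the class $\mathcal Z_\pm$ with $k=\lfloor\alpha m\rfloor$ is recoverable whp.*

*(c) Let $k/m\to\alpha\in(0,\delta)$, and compute $\kappa$ with $L=\sqrt{2\log(\delta/\alpha)}$. Each of $\mathcal Z_+$ and $\mathcal Z_\pm$ is recoverable whp if*
$$\tfrac2\pi\bar\rho^{\,2}>\alpha(\kappa+2)^2+2\delta T(1/\nu).$$

**Corollary 1 (Optimal Spread and Sparsity).** *In the setting of Theorem 2, fix $\delta$.*

*(a) There is $\nu_*(\rho)\in(0,\infty]$ such that the conclusion of Theorem 2(b) holds for $\nu<\nu_*$, while for $\nu>\nu_*$ whp no pattern at all is recoverable. As $\rho\to1$,*
$$\nu_*\sim\frac1{2\sqrt{\log(1/\bar\rho)}}.$$

*(b) Let $\alpha_*(\rho)$ be the supremum of those $\alpha$ for which some fixed $\nu\in(0,1]$ makes $\mathcal Z_+$, with $k=\lfloor\alpha m\rfloor$, recoverable whp. As $\rho\to1$,*
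$$\alpha_*\sim\frac{\bar\rho^{\,2}}{8\pi\log(1/\bar\rho)}.$$
*The same holds for $\mathcal Z_\pm$.*

### B. Problem Geometry

For a pattern $z$ with support $I$, let $f_z(h)=\langle z,h\rangle+\|h_{I^c}\|_1$. This function is subadditive and at most $\|h\|_1$. The following criterion is standard; compare [1, Lemma 1].

**Lemma 1.** *The pattern $z$ is recoverable if and only if*
$$f_z(h)+\|A_Sh\|_1-\sigma^*A_Jh>0\qquad\text{for all }h\ne0. \tag{5}$$
*Recoverability is preserved when entries of $z$ are set to zero or indices are moved from $J$ to $S$.*

*Proof:* The function $x\mapsto\|x\|_1+\|y-Ax\|_1$ is convex and piecewise linear. The left side of (5) is its derivative at $x_0$ in direction $h$. Neither of the two operations can decrease that derivative. ∎

For the rest of Section II we work under Assumption 1. Error supports of different sizes can be coupled to be nested. By Lemma 1, it therefore suffices to treat $s=\lceil(1+\varepsilon)s_*\rceil$ and $s=\lfloor(1-\varepsilon)s_*\rfloor$. By passing to subsequences, we may also assume that $V/w^2$ converges.

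Put
$$\bar\rho=s/m\asymp w/\sqrt m,\qquad \eta=\bar\rho^{1/4},\qquad \ell=\sqrt{\log(e+n/w^2)}.$$
Then $\bar\rho\to0$, $L\to\infty$ and $w\ge\sqrt k\,L$. Moreover,
$$\eta\ell\to0,\qquad \ell\sqrt k=O(w),\qquad \log n=o(m^{1/5}). \tag{6}$$
The first relation follows from $\ell^2\le C[\log(2+n/m)+\log(1/\bar\rho)]$ and Assumption 1. The second holds because eventually $\ell\le L$. The third is clear when $n\le m^2$. When $n>m^2$, the bound $k\le w^2\le m$ gives $w^2\ge L^2\ge\log n$, and Assumption 1 then gives $\log^{5/2}n=o(\sqrt m)$.

Now let $N=m-s$ and $b=\sqrt m\,\mu$, and define
$$a=\frac{\sqrt{m/N}}{\nu},\qquad g=-\frac{\Xi_J^*\sigma}{\sqrt N},\qquad \beta=-\frac{\langle b_J,\sigma\rangle}{\sqrt N},\qquad t=t(h)=\frac{\mathbf 1^*h}{\nu}.$$
Multiplying the left side of (5) by $a$ gives
$$\Psi_z(h)=af_z(h)+\langle g,h\rangle+\beta t+N^{-1/2}\|tb_S+\Xi_Sh\|_1. \tag{7}$$

Given $(J,\sigma)$, the vector $g$ has iid entries of variance one and is independent of $\Xi_S$. Also $\mathbb E\beta^2\le m/N$, and $\|b_S\|_2^2$ has mean $s$ and variance at most $C_\mu^4s$. Hence
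$$\beta=O_P(1),\qquad \|b_S\|_1\ge\|b_S\|_2^2/C_\mu\ge s/(2C_\mu)\quad\text{whp}. \tag{8}$$

Formula (7) suggests the plan. The clean rows heavily penalize $t\neq0$, so the dangerous directions are nearly orthogonal to $\mathbf 1$. On those directions the first two terms can be as negative as $-w\|h\|_2$, while the last is about $s\sqrt{2/(\pi m)}\,\|h\|_2$. The two balance at $s=s_*$. The worst support can be read off from $g$ without looking at $\Xi_S$, and this is what yields a converse for uniform recovery.

We need the following description of $g$, proved in Appendix A.

**Lemma 2 (Corrupted Rows).** *For either choice of sign:*

*(a) $\sum_i(\pm g_i-x)_+^2=V+o_P(w^2)$ for $x\in\{a-\eta,a\}$.*

*(b) If $\lim V/w^2>0$, then $\sum_i(g_i-a)_+\big/\sum_i(-g_i-a)_+\to1$ in probability.*

*(c) $\sum_i(|g_i|-L)_+^2=O_P(k)$. In particular, $\|g\|_\infty\le L+O_P(\sqrt k)$.*

*(d) For fixed $\zeta\in(0,1)$, $k^{-1}\#\{i:\pm g_i>(1-\zeta)L\}\to\infty$ in probability.*

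### C. Construction of a Separator and a Descent Direction

The next two lemmas bound the first two terms of (7) from below and from above.

**Lemma 3 (Approximate Separator).** *For each $z\in\mathcal Z$, with support $I$, there is $r\in\mathbb R^n$ such that, for large $m$,*
$$af_z(h)+\langle g,h\rangle\ge\langle r,h\rangle-2|t|+\eta\|h_{I^c}\|_1\qquad\text{for all }h. \tag{9}$$
*Uniformly over $\mathcal Z$, $\|r\|_2\le(1+o_P(1))w$. If $k\to\infty$, then also $\|r\|_\infty=o_P(w)$ uniformly.*

*Proof:* Take $\tau=\min(a,L+\eta)$ for $\mathcal Z_1$ and $\mathcal Z_+$, and $\tau=a$ for $\mathcal Z_\pm$. Put $c=a-\tau$ and
$$r_i=\begin{cases}g_i+\tau z_i,& i\in I,\\ \operatorname{sgn}(g_i)\,(|g_i|-\tau+\eta)_+,& i\notin I.\end{cases} \tag{10}$$
The vector $p=r-g+c\mathbf 1$ satisfies $p_I=az_I$ and $\|p_{I^c}\|_\infty\le a-\eta$. Thus $af_z(h)\ge\langle p,h\rangle+\eta\|h_{I^c}\|_1$. Since $c\mathbf 1^*h=c\nu t$ and $0\le c\nu\le\sqrt{m/N}\le2$, inequality (9) follows.

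The level $\tau-\eta$ is either $a-\eta$ or $L$. Lemma 2(a,c) and $k=o(w^2)$ therefore give $\|r_{I^c}\|_2^2\le2V+o_P(w^2)$ for all $I$ at once.

On the support, $\|r_I\|_2\le\tau\sqrt k+\|g_I\|_2$. For a prescribed $I$ we have $\|g_I\|_2=O_P(\sqrt k)$. For arbitrary $I$, Lemma 2(c) gives
$$\max_{|I|\le k}\|g_I\|_2\le L\sqrt k+O_P(\sqrt k).$$
In each of the three classes, it follows that $\|r_I\|_2\le(1+o_P(1))\kappa\sqrt k$. This proves the bound on $\|r\|_2$.

Finally, $\|r\|_\infty\le\tau+\|g\|_\infty=O(\kappa)+O_P(\sqrt k)$, which is $o_P(w)$ when $k\to\infty$. ∎

**Lemma 4 (Descent Direction).** *Fix $\zeta\in(0,1)$. There are $z\in\mathcal Z$ and $h\perp\mathbf 1$, both determined by $g$, such that*
$$af_z(h)+\langle g,h\rangle\le-(1-\zeta-o_P(1))\,w^2,\qquad \|h\|_2=(1+o_P(1))\,w.$$
*If $k\to\infty$, then $\|h\|_\infty=o_P(w)$.*

*Proof:* We build $h=h'+h''$, with one summand for each term of $w^2$. The construction is well defined whp; on the remaining event take $h=0$.

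*a) The signal term:* For $\mathcal Z_1$, let $I$ be the prescribed support. For $\mathcal Z_+$, let $I$ index the $k$ largest entries of $g$. In both cases put
$$z=\mathbf 1_I,\qquad H=\{i\notin I:g_i<-(1-\zeta)L\},\qquad h'=\kappa\Big(-\mathbf 1_I+\frac k{|H|}\mathbf 1_H\Big).$$
By Lemma 2(d), $k/|H|=o_P(1)$. We have $f_z(h')=0$ and
$$\langle g,h'\rangle\le-\kappa\sum_{i\in I}g_i-(1-\zeta)\kappa kL.$$
The sum is $O_P(\sqrt k)$ for $\mathcal Z_1$. For $\mathcal Z_+$ it is at least $(1-\zeta)kL$ whp.

For $\mathcal Z_\pm$, let $z$ equal $1$ on the $\lfloor k/2\rfloor$ largest entries of $g$, $-1$ on the $\lfloor k/2\rfloor$ smallest, and $0$ elsewhere. Let $I$ be its support and put $h'=-\kappa z$. By Lemma 2(d), whp
$$af_z(h')+\langle g,h'\rangle\le-\kappa|I|\big(a+(1-\zeta)L\big).$$
Here $|I|\sim k$ and $a\ge1/\nu$.

In all three cases, $h'\perp\mathbf 1$, $\|h'\|_\infty\le\kappa$ whp, and
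$$\begin{gathered}af_z(h')+\langle g,h'\rangle\le-(1-\zeta)k\kappa^2+o_P(w^2),\\ \|h'\|_2^2=k\kappa^2+o_P(w^2),\qquad \|h'_{I^c}\|_2=o_P(w).\end{gathered} \tag{11}$$

*b) The spread term:* If $V/w^2\to0$, take $h''=0$. Otherwise let $v^\pm_i=(\pm g_i-a)_+$ and
$$h''=-v^++\vartheta v^-,\qquad \vartheta=\|v^+\|_1/\|v^-\|_1.$$
Then $h''\perp\mathbf 1$ and $a\|h''\|_1+\langle g,h''\rangle=-\|v^+\|_2^2-\vartheta\|v^-\|_2^2$. By Lemma 2(a,b), in either case
$$af_z(h'')+\langle g,h''\rangle\le-2V+o_P(w^2),\qquad \|h''\|_2^2=2V+o_P(w^2). \tag{12}$$

*c) Adding the two:* Subadditivity of $f_z$, together with (11) and (12), gives the first claim. For the second we must show that $\langle h',h''\rangle=o_P(w^2)$. By (11), it is enough to prove $\|h''_I\|_2=o_P(w)$. Lemma 2(c) gives
$$\|h''_I\|_2\le(1+o_P(1))\sqrt k\,(L-1/\nu)_++O_P(\sqrt k).$$

Fix $\zeta'\in(0,1)$. If $1/\nu\ge(1-\zeta')L$, then $\sqrt k(L-1/\nu)_+\le\zeta'w$. Otherwise, by the Gaussian tail estimate (15) in the Appendix,
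$$\frac{w^2}{kL^2}\ge\frac{e^{L^2/2}\,T((1-\zeta')L)}{L^2}\to\infty.$$
Since $\zeta'$ is arbitrary, $\sqrt k(L-1/\nu)_+=o(w)$, as required.

The last claim follows from $\|h\|_\infty\le\kappa+(1+o_P(1))\|g\|_\infty$. ∎

### D. Putting it All Together

It remains to control the last term of (7). The following lemma is proved in Appendix B.

**Lemma 5 (Clean Rows).** *Let $X$ be a row of $\Xi$.*

*(a) There are $c_0>0$ and $C_0\ge0$ such that, for all $x\in\mathbb R$, $h\in\mathbb R^n$ and $B\subset[n]$,*
$$\mathbb E|x+\langle X,h\rangle|\ge\max\Big\{|x|,\ c_0\|h\|_2,\ \sqrt{2/\pi}\,\|h_{B^c}\|_2-C_0\|h_{B^c}\|_\infty\Big\},$$
$$\mathbb E|\langle X,h\rangle|\le\sqrt{2/\pi}\,\|h\|_2+C_0\|h\|_\infty.$$
*For Gaussian $\xi$ one may take $C_0=0$.*

*(b) With the expectation taken over $\Xi_S$,*
$$\sup_{(t,h)\ne0}\frac{\big|\,\|tb_S+\Xi_Sh\|_1-\mathbb E\|tb_S+\Xi_Sh\|_1\big|}{|t|+w\|h\|_2+\ell\|h\|_1}=O_P(\sqrt s).$$

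*Proof of Theorem 1:* Put $\lambda=s/\sqrt N$, so that $\lambda\sqrt{2/\pi}=(1\pm\varepsilon+o(1))w$ in the two cases.

*1) Recovery above the threshold:* Fix $\zeta>0$ with $(1-2\zeta)(1+\varepsilon)>1$, and an integer $M\ge1$ with $C_0/\sqrt M\le\zeta c_0/2$. Given $h$, let $B$ index its $M$ entries of largest magnitude, so that $\|h_{B^c}\|_\infty\le\|h\|_2/\sqrt M$. For Gaussian $\xi$, take $B=\emptyset$ instead.

Average the three lower bounds in Lemma 5(a) with weights $\zeta,\zeta,1-2\zeta$, sum over the rows in $S$, and use (8). Whp, for all $h$,
$$\frac{\mathbb E\|tb_S+\Xi_Sh\|_1}{\sqrt N}\ge\lambda\Big[\frac{\zeta|t|}{2C_\mu}+\frac{\zeta c_0}2\|h\|_2+(1-2\zeta)\sqrt{2/\pi}\,\|h_{B^c}\|_2\Big]. \tag{13}$$

For $|I|\le k$ we have $\|h\|_1\le\sqrt k\|h\|_2+\|h_{I^c}\|_1$. Also $\sqrt{s/N}\sim\eta^2$. By Lemma 5(b) and (6), removing the expectation in (13) costs at most
$$o_P(1)\,\big(|t|+w\|h\|_2+\eta\|h_{I^c}\|_1\big),$$
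uniformly in $h$ and $I$.

The vector $r$ of Lemma 3 satisfies
$$\langle r,h\rangle\ge-\|r\|_2\|h_{B^c}\|_2-\sqrt{|B|}\,\|r\|_\infty\|h\|_2.$$
Here $\sqrt{|B|}\,\|r\|_\infty=o_P(w)$, because either $k\to\infty$ or $B$ is empty. Substituting these bounds and (9) into (7) gives, simultaneously for all $z\in\mathcal Z$ and all $h$,
$$\begin{aligned}\Psi_z(h)\ge{}&\big[(1-2\zeta)(1+\varepsilon)-1-o_P(1)\big]\,w\|h_{B^c}\|_2+\Big[\frac{\zeta c_0\lambda}2-o_P(w)\Big]\|h\|_2\\&+\Big[\frac{\zeta\lambda}{2C_\mu}-O_P(1)\Big]|t|+(1-o_P(1))\,\eta\|h_{I^c}\|_1.\end{aligned} \tag{14}$$
Since $\lambda\asymp w\to\infty$, all four coefficients are positive whp. By Lemma 1, $\mathcal Z$ is recoverable.

*2) Failure below the threshold:* Take $z$ and $h$ from Lemma 4 with $\zeta=\varepsilon/2$. Then $t=0$. Condition on $(J,\sigma,\Xi_J)$, which fixes $h$ and leaves the law of $\Xi_S$ unchanged.

By Lemma 5(a), the conditional mean of $N^{-1/2}\|\Xi_Sh\|_1$ is at most
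$$\lambda\big(\sqrt{2/\pi}\,\|h\|_2+C_0\|h\|_\infty\big)=(1-\varepsilon+o_P(1))\,w^2.$$
Its conditional variance is at most $(s/N)\|h\|_2^2=o_P(w^2)$. Chebyshev's inequality now gives $\Psi_z(h)\le-(\varepsilon/2-o_P(1))w^2$. Thus whp $z$ is not recoverable. ∎

*Remark (Centered dictionaries):* For $\mathcal Z_\pm$ the shift $c$ in Lemma 3 is zero, so the term $-2|t|$ in (9) can be dropped. If $\mu=0$, no other term involves $t$. The threshold for $\mathcal Z_\pm$ therefore also holds for $A=\nu\Xi/\sqrt m$. This is the usual corrupted sensing model, with $1/\nu$ acting as the penalty weight on $\|x\|_1$.

## III. Comparison with Simulations

We report no new experiments, but Theorem 2 can be checked against a published one. Figure 8 of [1] takes $\delta=0.25$, $\nu=0.05$, $\alpha_+=0.05$ and $\alpha_-=0$. It shows a transition near $\rho=0.6$, which the theory of that paper does not cover.

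Substitute $c=\nu^{-1}-R\tau$ in $W$. One of the two Gaussian tails is negligible at $\nu^{-1}=20$, and
$$\min_cW(R,c)/R^2\approx\min_\tau\big[0.05(1+\tau^2)+0.2\,T(\tau)\big]\approx0.1025.$$
The quantity $\max_\theta G(\theta)^2/R(\theta)^2$ is about $0.106$ at $\rho=0.60$ and about $0.100$ at $\rho=0.61$. So $\Delta$ changes sign between these two values, in agreement with the experiment. No proof depends on this numerical evaluation.

## IV. Discussions and Future Work

*a) Uniform recovery at a fixed error fraction:* When $\rho$ is fixed and $k$ is proportional to $m$, Theorem 2 is exact for a prescribed pattern. For uniform recovery, Corollary 1(b) identifies the critical sparsity only to leading order as $\rho\to1$. We do not determine the whole curve. Away from this limit the clean rows also influence which support is worst, and Lemma 4 does not account for that.

*b) Heavier tails and noise:* The constants in Theorem 1 come from a moderate deviation estimate for the corrupted rows and a central limit theorem for the clean ones. It would be useful to know how far the sub-Gaussian assumption can be weakened. Sharp error bounds under additional dense noise are another natural goal.

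## Appendix: Technical Lemmas and Results

We use four published results. The constants in the first two depend only on $K$.

*Fact 1 (Moderate deviations [22, Ch. VIII], [23]):* Let $Y=N^{-1/2}\sum_{j\le N}Y_j$, where the $Y_j$ are independent and each is distributed as $\xi$ or $-\xi$. For $0\le y\le N^{1/6}$,
$$P[Y>y]\,/\,P[\gamma>y]=1+O\big((1+y^3)/\sqrt N\big).$$
The usual sub-Gaussian bound $P[|Y|>y]\le2e^{-c_1y^2}$ holds for all $y\ge0$.

*Fact 2 (Normal approximation [24, Ch. 4]):* If $X$ is a row of $\Xi$, $F$ is 1-Lipschitz and $h\neq0$, then
$$\big|\mathbb EF(\langle X,h\rangle)-\mathbb EF(\|h\|_2\gamma)\big|\le C\|h\|_3^3/\|h\|_2^2\le C\|h\|_\infty.$$

*Fact 3 (Symmetrization and contraction [25, Lemma 6.3, Theorem 4.12]):* Let $Y_j$ be independent integrable random vectors, $\omega_j$ independent uniform signs, and $\mathcal B$ a bounded set. Then
$$\mathbb E\sup_{v\in\mathcal B}\Big|\sum_j\big(|\langle Y_j,v\rangle|-\mathbb E|\langle Y_j,v\rangle|\big)\Big|\le4\,\mathbb E\sup_{v\in\mathcal B}\Big|\sum_j\omega_j\langle Y_j,v\rangle\Big|.$$

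*Fact 4 (Gordon's inequality [13], in the form of [15]):* Let $\Gamma,g_1,g_2$ be an independent standard Gaussian matrix and vectors. For compact sets $\mathcal X,\mathcal Y$, a continuous function $F$ and $q\in\mathbb R$,
$$\begin{aligned}&P\Big[\min_{x\in\mathcal X}\max_{y\in\mathcal Y}\big(y^*\Gamma x+F(x,y)\big)<q\Big]\\&\qquad\le2P\Big[\min_{x\in\mathcal X}\max_{y\in\mathcal Y}\big(\|x\|_2\langle g_1,y\rangle+\|y\|_2\langle g_2,x\rangle+F(x,y)\big)\le q\Big].\end{aligned}$$
We call the second min-max the auxiliary value.

### A. The Corrupted Rows

*Proof of Lemma 2:* Condition on $(J,\sigma)$; all estimates are uniform in this pair. Let $\varphi$ be the standard normal density. For $x\ge0$ and $p\in\{1,2,4\}$,
$$M_p(x):=\mathbb E(\gamma-x)_+^p=\varphi(x)\int_0^\infty u^pe^{-xu-u^2/2}\,du\asymp\frac{\varphi(x)}{(1+x)^{p+1}}. \tag{15}$$
In particular, $T=M_2$, $M_4\le CT$, $T\le CM_1$, and $|(\log T)'|=2M_1/M_2\le C(1+x)$.

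Write
$$\mathbb E(\pm g_1-x)_+^p=\int_x^\infty p(y-x)^{p-1}P[\pm g_1>y]\,dy.$$
For $y\le m^{1/8}$, Fact 1 replaces the probability by $(1+o(1))P[\gamma>y]$. The range $y>m^{1/8}$ contributes $o(1/n)$ for both $g_1$ and $\gamma$, by the sub-Gaussian bound and (6). Hence, uniformly in $x\ge0$,
$$n\,\mathbb E(\pm g_1-x)_+^p=(1+o(1))\,nM_p(x)+o(1). \tag{16}$$

We next claim that
$$nT(x)=V+o(w^2)\qquad\text{for }x\in[a-\eta,a]. \tag{17}$$
Such an $x$ satisfies $|x-1/\nu|\le\eta+C\bar\rho/\nu$. Let $\ell'=\sqrt{\ell/\eta}$, so that $\ell'/\ell\to\infty$ by (6). If $1/\nu\le\ell'$, then
$$|\log T(x)-\log T(1/\nu)|\le C\ell'(\eta+\bar\rho\ell')=C\big(\sqrt{\eta\ell}+\eta^3\ell\big)\to0,$$
which suffices because $V\le w^2$. If $1/\nu>\ell'$, then $x\ge\ell'/2$. Both $nT(x)$ and $V$ are then at most $ne^{-\ell'^2/8}\le w^2e^{\ell^2-\ell'^2/8}=o(w^2)$. This proves (17).

For (a), the sum has mean $V+o(w^2)$ and variance $O(nM_4(x)+1)=O(w^2)$. Chebyshev's inequality applies because $w\to\infty$.

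For (b), (17) gives $nT(a)\to\infty$. Both sums have mean $(1+o(1))nM_1(a)$ and variance $O(nT(a))$. Since $T\le CM_1$, each is $(1+o_P(1))nM_1(a)$.

For (c), the mean is $O(nT(L)+1)=O(k)$, and Markov's inequality applies.

For (d), eventually $L\le m^{1/8}$ by (6). The count is therefore binomial with mean $(1+o(1))\,ke^{L^2/2}P[\gamma>(1-\zeta)L]$. This mean divided by $k$ tends to infinity, and Chebyshev's inequality finishes the proof. ∎

### B. The Clean Rows

*Proof of Lemma 5:* (a) Let $Y=\langle X,h\rangle$. Jensen's inequality gives $\mathbb E|x+Y|\ge|x|$. If $Y'$ is an independent copy of $Y$, the triangle, Jensen and Hölder inequalities give
$$2\,\mathbb E|x+Y|\ge\mathbb E|Y-Y'|\ge\mathbb E|Y|\ge\frac{(\mathbb EY^2)^{3/2}}{(\mathbb EY^4)^{1/2}}\ge2c_0\|h\|_2.$$

For the third bound, Jensen's inequality in the coordinates of $B$ gives $\mathbb E|x+Y|\ge\mathbb E|x+\langle X_{B^c},h_{B^c}\rangle|$. Now apply Fact 2, and note that $\mathbb E|x+v\gamma|\ge v\sqrt{2/\pi}$ for $v\ge0$ by symmetry. The upper bound is Fact 2 with $F=|\cdot|$. For Gaussian $\xi$ the approximation is exact.

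(b) Apply Fact 3 to the rows $(b_j,X_j)$, $j\in S$, and the set $\{(t,h):|t|+w\|h\|_2+\ell\|h\|_1\le1\}$. The $t$ coordinate contributes at most $\mathbb E|\sum_j\omega_jb_j|\le C_\mu\sqrt s$.

For the other coordinates, let $Z=s^{-1/2}\sum_{j\in S}\omega_jX_j$ and $C_1=c_1^{-1/2}$. Then
$$|\langle Z,h\rangle|\le C_1\ell\|h\|_1+\Big(\sum_i(|Z_i|-C_1\ell)_+^2\Big)^{1/2}\|h\|_2.$$
By the sub-Gaussian bound, the sum has mean at most $Cne^{-\ell^2}\le Cw^2$. The supremum in the lemma therefore has expectation $O(\sqrt s)$, and Markov's inequality applies. ∎

### C. Details of the Proof of Theorem 2

In this section $g\in\mathbb R^n$ and $g'\in\mathbb R^m$ are standard Gaussian vectors, independent of each other and of $(J,\sigma)$. We apply Fact 4 conditionally on $(J,\sigma)$ and then average. Let
$$U=\{u:u_J=-\sigma,\ \|u_S\|_\infty\le1\},\qquad P_z=\{p:p_I=z_I,\ \|p_{I^c}\|_\infty\le1\}.$$
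Then $f_z(h)=\max_{p\in P_z}\langle p,h\rangle$, and the left side of (5), divided by $\nu$, equals
$$\max_{u\in U}\Big[\frac{u^*\Xi h}{\sqrt m}+\frac{f_z(h)+\langle\mu,u\rangle\,\mathbf 1^*h}{\nu}\Big]. \tag{18}$$

Define $D_z(R,c)=\min_{p\in P_z}\|Rg-c\mathbf 1+p/\nu\|_2$. Explicitly,
$$D_z(R,c)^2=\sum_{i\in I}(Rg_i-c+z_i/\nu)^2+\sum_{i\notin I}(|Rg_i-c|-1/\nu)_+^2.$$
For the pattern in part (a), the law of large numbers gives $D_z(R,c)^2/m\to W(R,c)$ in probability.

The function $D_z/\sqrt m$ has Lipschitz constant $O_P(1)$. It is also at least $\sqrt{n/m}\,(|c|-1/\nu)-R\|g\|_2/\sqrt m$, so whp its minimizers in $c$ lie in a fixed bounded interval. Therefore
$$\min_cD_z(R,c)/\sqrt m\to\min_c\sqrt{W(R,c)} \tag{19}$$
in probability, uniformly for $R\in[\sqrt\rho/2,1]$. The limit is continuous and positive.

*a) A criterion for recovery:* Let $\mathcal Z$ be any deterministic class. Suppose that for some fixed $\theta$, $c$ and $\zeta>0$,
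$$\max_{z\in\mathcal Z}D_z(R(\theta),c)\le(G(\theta)-\zeta)\sqrt m\qquad\text{whp}. \tag{20}$$
We show that $\mathcal Z$ is then recoverable whp.

Let $u^0\in U$ have $u^0_S=\psi_\theta(g'_S)$. Given $J$, its entries are independent, centered and bounded, so $\langle\mu,u^0\rangle=O_P(1)$. Let $u^\pm\in U$ have $u^\pm_S=\pm\operatorname{sgn}\mu_S$. Then $\langle\mu,u^\pm\rangle=\pm\|\mu_S\|_1+O_P(1)$, and $\|\mu_S\|_1\asymp\sqrt m$ whp by the argument for (8).

Mix $u^0$ with one of $u^\pm$, giving the latter weight $O_P(m^{-1/2})$. Whp this produces $u\in U$ with
$$\langle\mu,u\rangle=-c\nu,\qquad \|u-u^0\|_2=O_P(1).$$
It follows that $\|u\|_2/\sqrt m\to R(\theta)$ and $\langle g',u\rangle/m\to G(\theta)$ in probability.

Apply Fact 4 to the minimum of (18) over unit vectors $h$, with $f_z$ replaced by the continuous function $\min_{z\in\mathcal Z}f_z$. Inserting this $u$ shows that the auxiliary value is at least
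$$\frac{\langle g',u\rangle}{\sqrt m}-\max_{z\in\mathcal Z}D_z\Big(\frac{\|u\|_2}{\sqrt m},c\Big)\ge(\zeta-o_P(1))\sqrt m.$$
Fact 4 with $q=1$ and Lemma 1 prove the criterion.

*b) The three recovery claims:* If $\Delta>0$, the optimizers in (4) satisfy (20). This proves the first half of part (a).

When $\alpha_\pm=0$, the function $W$ is even and convex in $c$, so $c=0$ is optimal. For $R\le1$, Cauchy–Schwarz gives
$$\max_{z\in\mathcal Z_\pm}D_z(R,0)^2\le D_0(R,0)^2+\Big(k\sum_i(|g_i|+1/\nu)^4\Big)^{1/2}.$$
The last term is at most $C\sqrt\alpha\,m$ whp, with $C$ independent of $\alpha$. So $\Delta_0>0$ implies (20) for small $\alpha$, which proves part (b).

For part (c), take $\theta=\infty$, so that $R=1$ and $G=\bar\rho\sqrt{2/\pi}$. Use the construction (10) with $a=1/\nu$ and $\eta=0$. It gives $D_z(1,c)\le\|r\|_2$. We have $m^{-1}\sum_i(|g_i|-L)_+^2\to2\delta T(L)\le\alpha$ and $\tau+L\le\kappa$. Hence, uniformly in $z$,
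$$\|r_I\|_2^2/m\le\alpha(\kappa+1)^2+o_P(1),\qquad \|r_{I^c}\|_2^2/m\le\alpha+2\delta T(1/\nu)+o_P(1).$$
The hypothesis of part (c) now implies (20).

*c) Failure when $\Delta<0$:* If $z$ is recoverable, the optimality condition for (1) supplies $u\in U$ and $p\in P_z$ with $A^*u+p=0$. Consequently
$$\Phi:=\min_{u\in U}\ \max_{h\perp\mathbf 1,\ \|h\|_2=1}\Big[\frac{u^*\Xi h}{\sqrt m}+\min_{p\in P_z}\frac{\langle p,h\rangle}\nu\Big]\le0.$$
We show that $\Phi\ge1$ whp.

By the minimax theorem, the maximum of $\min_{p\in P_z}\langle Rg+p/\nu,h\rangle$ over the unit ball of $\mathbf 1^\perp$ is $\min_cD_z(R,c)$. By (19), whp this is positive for all relevant $R$, so by homogeneity it is attained on the sphere. Thus whp the auxiliary value for $\Phi$ equals
$$\min_{u\in U}\Big[\frac{\langle g',u\rangle}{\sqrt m}+\min_cD_z\Big(\frac{\|u\|_2}{\sqrt m},c\Big)\Big]. \tag{21}$$

The function $\theta\mapsto\mathbb E\psi_\theta(\gamma)^2$ increases strictly and continuously from $0$ to $1$. Define $\theta_u$ by $\mathbb E\psi_{\theta_u}(\gamma)^2=\|u_S\|_2^2/s$. Then $\|u\|_2/\sqrt m=R(\theta_u)+o(1)$ uniformly on $U$. We claim that, also uniformly,
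$$\langle g',u\rangle/m\ge-G(\theta_u)-o_P(1). \tag{22}$$

The coordinates in $J$ contribute $-\langle g'_J,\sigma\rangle/m=o_P(1)$. For $0<\theta<\infty$, the vector $\psi_\theta(g'_S)$ maximizes $\theta\langle g'_S,v\rangle-\|v\|_2^2/2$ over the cube $[-1,1]^S$. It therefore maximizes $\langle g'_S,v\rangle$ among points of the cube whose norm is at most its own. For $\theta=\infty$ it maximizes over the whole cube.

Choose a grid $0=\theta_0<\dots<\theta_d=\infty$ on which the increments of $G$ are at most $\zeta$. Whp, every $u$ with $\theta_u\in[\theta_{j-1},\theta_j]$ and $j<d$ satisfies $\|u_S\|_2\le\|\psi_{\theta_{j+1}}(g'_S)\|_2$. Compare $-u_S$ with that vector, or with $\operatorname{sgn}g'_S$ when $j=d$. The law of large numbers gives
$$-\langle g'_S,u_S\rangle/m\le G(\theta_u)+2\zeta+o_P(1).$$
Since $\zeta$ is arbitrary, (22) follows.

By (19) and (22), the value (21) is at least $(-\Delta-o_P(1))\sqrt m$. Fact 4 with $q=1$ gives $\Phi\ge1$ whp, completing the proof. ∎

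### D. Proof of Corollary 1

(a) When $\alpha_\pm=0$,
$$\min_cW(R,c)=\delta\,\mathbb E(R|\gamma|-1/\nu)_+^2=2\delta R^2\,T\big(1/(\nu R)\big).$$
This is strictly increasing in both $\nu$ and $R$. So $\Delta_0$ is strictly decreasing in $\nu$, and
$$\bar\rho\sqrt{2/\pi}-\sqrt{2\delta T(1/\nu)}\ \le\ \Delta_0\ \le\ \bar\rho\sqrt{2/\pi}-\sqrt{2\delta\rho\,T\big(1/(\nu\sqrt\rho)\big)}. \tag{23}$$
Let $\nu_*=\sup\{\nu:\Delta_0>0\}$, which is positive by (23).

For $\nu<\nu_*$, apply Theorem 2(b). For $\nu>\nu_*$, Theorem 2(a) shows that whp the zero pattern is unrecoverable. By Lemma 1, every pattern is then unrecoverable.

If $\nu^{-2}=4(1\pm\varepsilon)\log(1/\bar\rho)$, then (15) shows that both subtracted terms in (23) are $\bar\rho^{\,1\pm\varepsilon+o(1)}$ as $\rho\to1$. This gives the asymptotic formula for $\nu_*$.

(b) Put $\alpha_0=\bar\rho^{\,2}/(8\pi\log(1/\bar\rho))$. For the lower bound, take $\alpha=(1-\varepsilon)\alpha_0$ and $\nu=1/L$. Then $\kappa=2L$ for both classes, and $L^2\sim4\log(1/\bar\rho)$. The right side of the condition in Theorem 2(c) is $(1-\varepsilon+o(1))\frac2\pi\bar\rho^{\,2}$, so the condition holds for $\rho$ near one.

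For the upper bound it suffices to consider $\mathcal Z_+$, since $\mathcal Z_+\subset\mathcal Z_\pm$. Suppose that along some sequence $\rho_j\to1$, recovery holds whp with spread $\nu_j$ and sparsity $\alpha_j=(1+\varepsilon)\alpha_0(\rho_j)$. Part (a) forces $\nu_j\to0$.

Choose $m_j\to\infty$ fast enough that the recovery probability exceeds $1/2$, $n/m_j\to\delta$, $s\sim\bar\rho_jm_j$, and $k\sim\alpha_jm_j\to\infty$. This sequence satisfies Assumption 1, yet
$$s_*^2\ge4\pi m_jk\log(n/k)=(1+\varepsilon+o(1))\,s^2.$$
By Theorem 1 the recovery probability tends to zero, a contradiction. ∎
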